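\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\xx}{\mathsf x}
\newcommand{\un}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The critical curve of a deep quench]{Phase ordering after a deep quench: critical curve and exponential relaxation for the stochastic Ising model on a tree}
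\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start the heat bath dynamics of the Ising model on a regular tree from independent spins with density $p$ of pluses. Caputo and Martinelli proved convergence to a pure phase, at a stretched exponential rate, when $p$ is close to $1$ or the degree is large. We treat every degree, every positive temperature and every external field $h$. There is a continuous curve $h=h_*(p)$ such that the process converges almost surely to the plus phase above the curve and to the minus phase below it, and in both cases the convergence is exponentially fast. In particular, any nonzero field selects the phase of an unbiased start. We locate the curve to leading order for large degree, and we identify the limit on the curve at temperatures above the spin glass point. We do not prove that the curve is strictly monotone.
\end{abstract}

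\maketitle

\section{Introduction}

Take a stochastic Ising model whose plus and minus phases $\mu^+$, $\mu^-$ are different, and start it from independent spins, each equal to $+1$ with probability $p$. Motivated by the theory of phase ordering kinetics \cite{Bray}, Caputo and Martinelli \cite{CM} asked two questions.
\begin{enumerate}[i)]
\item For which parameters does the process select the plus phase?
\item How quickly is that phase approached?
\end{enumerate}
On the $b$-ary tree, with inverse temperature $\beta$, external field $h$ and critical field $h_c$, their main theorem gives almost sure convergence, with error $\exp(-t^\alpha)$ for some $\alpha>0$, in three regimes. The limit is $\mu^+$ if $h\ge -h_c+a$ and $p$ is close enough to $1$ in terms of $a>0$ and $b$. It is $\mu^+$ if $h=0$, $p>\frac12$ and $b,\beta$ are large in terms of $p$. It is $\mu^-$ if $h=-h_c$, $p<1$ and $b,\beta$ are large in terms of $p$.

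Shriver \cite{Sh} later showed that, on a regular tree, an invariant initial law approaches the set of Gibbs measures. This does not say which of them is selected. The other recent progress concerns zero field. On random $d$-regular graphs, Gheissari and Sinclair \cite{GS} treated the all plus start at low temperature. Gheissari, Sly and Sohn \cite{GSS} obtained optimal rates from sufficiently biased starts when $d\ge7$ and $\beta$ is at least of order $(\log d)/d$. For large $d$, Li and Sly \cite{LS} and Paliy and Sohn \cite{PS} reached $\beta$ of order $1/d$. On $\mathbb Z^2$, Gheissari and Sly \cite{GSl} covered the whole low temperature regime for $p$ close to $1$. These results give sufficient conditions on the bias, and do not reach the boundary of the basin of attraction.

Here we show that on a tree the basins of the two phases fill the $(p,h)$ plane up to a single curve, and that the convergence is exponential throughout both of them. There is no restriction on the degree or on the temperature.

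\subsection{The Ising model on the $b$-ary tree}
Fix $b\ge2$ and put $d=b+1$. Let $\T^b$ be the tree with root $r$ in which every vertex has $b$ children. We regard it as one half of the $d$-regular tree $\T$, and call $r^*$ the neighbor of $r$ in the other half. Our theorem holds on both trees. The Gibbs measures are formally proportional to
\[
\exp\Bigl[\beta\Bigl(\sum_{xy}\s_x\s_y+h\sum_x\s_x\Bigr)\Bigr],\qquad \s_x=\pm1,
\]
and $\mu^\pm$ are those obtained from constant boundary conditions. Define $\beta_0<\beta_1$ by $b\tanh\beta_0=1$ and $b\tanh^2\beta_1=1$; the second is the spin glass point. If $\beta>\beta_0$, there is $h_c=h_c(\beta,b)>0$ such that $\mu^+\ne\mu^-$ exactly when $|h|\le h_c$. If $\beta\le\beta_0$, the Gibbs measure is always unique and we set $h_c=0$.

\subsection{The Glauber dynamics}
We use the heat bath dynamics. At rate one the spin at $x$ is replaced by a new one, which is $+1$ with probability
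\[
q_x(\s)=\frac12\Bigl[1+\tanh\beta\Bigl(h+\sum_{y\sim x}\s_y\Bigr)\Bigr].
\]
We write $\s^x$ for $\s$ flipped at $x$, $c_x(\s)$ for the rate of this flip, $\cL$ for the generator and $P_t$ for the semigroup. The magnetization at $x$ at time $t$, starting from $\eta$, is $\rho_{t,x}(\eta)=(P_t\s_x)(\eta)$.

\subsection{Main results}
Let $\PP_p$ be the Bernoulli product measure with density $p$ of pluses. Inequalities between measures denote stochastic domination.

\begin{definition}
For $\gamma>0$, let $\Omega^\pm_\gamma$ be the set of configurations $\eta$ such that, for every vertex $x$ and all sufficiently large $t$,
\[
|\rho_{t,x}(\eta)-\mu^\pm(\s_x)|\le e^{-\gamma t}.
\]
\end{definition}

If $\eta\in\Omega_\gamma^\pm$ then $\delta_\eta P_t\to\mu^\pm$ weakly, by coupling with the constant initial configuration as in \cite[Corollary 2.3]{CM}.

\begin{theorem}\label{main}
Let $b\ge2$ and $\beta\in(0,\infty)$. There is a continuous nonincreasing function $h_*:[0,1]\to[-h_c,h_c]$, satisfying $h_*(1-p)=-h_*(p)$, with the following properties.
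\begin{enumerate}[a)]
\item If $h>h_*(p)$, there is $\gamma>0$ such that $\nu(\Omega^+_\gamma)=1$ for every $\nu\ge\PP_p$, both on $\T^b$ and on $\T$.
\item If $h<h_*(p)$, there is $\gamma>0$ such that $\nu(\Omega^-_\gamma)=1$ for every $\nu\le\PP_p$, both on $\T^b$ and on $\T$.
\item Conversely, on $\T$, if $h>-h_c$ and $\mu^+$ is a limit point of $\PP_pP_t$ as $t\to\infty$, then $h>h_*(p)$. The symmetric statement holds for $\mu^-$.
\item If $b\ge3$ and $\beta\ge\sqrt{(\log b)/b}$, then for all $p\in[0,1]$
\[
|h_*(p)+(2p-1)b|\le5\sqrt{b\log b}.
\]
\end{enumerate}
\end{theorem}

\subsection{Remarks}\ \par

\medskip\noindent{\bf 1.} The convergence is exponential in all three regimes of \cite{CM}. For the first, apply their result with $a/2$ in place of $a$; by b) it forces $h_*(p)\le-h_c+a/2$. For the other two use d), which also gives $-h_c\le h_*(1)\le-b+5\sqrt{b\log b}$.

\medskip\noindent{\bf 2.} Since $h_*(\frac12)=0$, the unbiased start converges to $\mu^+$ for every $h>0$. For $p$ close to $1$ we have $\PP_p\ge\mu^+$ whenever $h\le h_c$, so $h_*(p)=-h_c$. Hence for each $|h|<h_c$ the set $\{p:h_*(p)=h\}$ is a nonempty closed interval inside $(0,1)$. For all but countably many $h$ it is a single point, which is then a sharp critical density.

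\medskip\noindent{\bf 3.} The form of the rate is optimal. Flipping $\eta_x$ changes $\rho_{t,x}(\eta)$ by at least $2e^{-t}$, so $\gamma\le1$ when $0<p<1$.

\medskip\noindent{\bf 4.} The theorem falls short of a complete answer in one respect: we do not exclude flat pieces of $h_*$ at levels in $(-h_c,h_c)$. In particular we do not prove, for every $b$, the conjecture of \cite{CM} that any $p>\frac12$ selects $\mu^+$ at $h=0$. Parts a) and c) show that wherever this convergence holds on $\T$, it is exponential and survives a small negative field. See Section \ref{open}.

\medskip\noindent{\bf 5.} Several ingredients come from earlier work. The use of a monotone parameter to control influences goes back to Russo \cite{Ru} and Talagrand \cite{Ta}; here a deterministic inequality on the tree (Lemma \ref{det}) takes the place of their estimates. The free energy method is Holley's \cite{Ho}, and was carried over to trees through finite graphs by Shriver \cite{Sh}. Obstacles were introduced in \cite{CM}. Our random walk representation of disagreements is a discrete relative of that of Helffer and Sj\"ostrand \cite{HS}, combined with path coupling \cite{BD}. As in \cite{CM}, the main external input is the logarithmic Sobolev inequality of Martinelli, Sinclair and Weitz \cite{MSW}.

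\subsection{Plan of the paper}
Section \ref{prelim} collects preliminaries. In Section \ref{proof} we deduce Theorem \ref{main} from four claims. The first three are qualitative and are proved in Section \ref{free}. The fourth turns qualitative convergence into exponential convergence. It rests on the estimates of Section \ref{disagree} and is proved in Section \ref{rec}. Section \ref{open} discusses the curve itself.

\section{Some preliminaries}\label{prelim}

Constants $C,c>0$ depend only on $b,\beta,h$ unless otherwise indicated, and may change from line to line. We write $|x|=d(x,r)$. For $x\ne r$, let $x^*$ be the neighbor of $x$ closest to $r$. For every $x$, let $T_x$ be the component of $x$ in $\T\setminus\{x^*\}$. Thus $T_r=\T^b$ and each $T_x$ is a copy of $\T^b$.

\subsection{Gibbs measures}
Put $\theta_0=\tanh\beta$ and
\[
f(u)=\artanh(\theta_0\tanh u),\qquad H(u)=\frac{u-bf(u)}\beta,\qquad m(u)=\tanh(u+f(u)).
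\]
Then $|f|<\beta$ and $0<f'\le\theta_0$. We recall some classical facts \cite[Chapter 12]{Ge}. Each solution of $H(u)=h$ defines an automorphism invariant Gibbs measure $\mu_u$ on $\T$. It is the Markov chain with edge marginal proportional to $e^{\beta ss'+u(s+s')}$, and its magnetization is $m(u)$. The largest and smallest solutions $u^\pm$ give $\mu^\pm$, and we write $m^\pm(h)=m(u^\pm)$.

Let $u_c>0$ solve $bf'(u_c)=1$ if $\beta>\beta_0$, and let $u_c=0$ otherwise. The function $H$ is strictly decreasing on $[-u_c,u_c]$ and strictly increasing on each side of this interval, and $h_c=-H(u_c)$. If $|h|<h_c$ there is exactly one further solution $u^\sharp$, and it is strictly decreasing in $h$. If $h>-h_c$ then $u^+>u_c$. In that range $m^+(h)$ is positive and smooth, and
\begin{equation}\label{theta}
\theta:=f'(u^+)<1/b,\qquad \mu^+(\s_z\mid\s_x)=\text{const}+\theta^{d(x,z)}\s_x\quad\text{on }\T .
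\end{equation}

\subsection{The global coupling}
Give each vertex an independent rate one Poisson process of rings on the time axis $\mathbb R$, with independent uniform marks. At a ring at $x$ the spin becomes $+1$ if the mark is at most $q_x$, and $-1$ otherwise. All processes below use the same rings and marks, so they are monotone in the initial configuration, in the boundary conditions and in $h$. The initial configuration $\eta\sim\PP_p$ is independent of the rings. By the \emph{data} in a set of vertices we mean the spins of $\eta$, the rings and the marks in that set. We use freely the FKG inequality, the finite speed of propagation, and the standard theory of attractive systems \cite{Li,Mar}.

A \emph{system} is one of the following:
\begin{center}
$\T$;\qquad $\T^b$;\qquad $\T^b$ with $r^*$ frozen;\qquad $\T^b\setminus T_y$ with $r^*$ and $y$ frozen.
\end{center}
The plus phase $\mu$ of a system with frozen spins is the restriction of $\mu^+$ conditioned on those spins. In each system, the process started from all pluses at time $-n$ decreases, as $n\to\infty$, to a stationary process with one time law $\mu$.

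Let $Y^{x,\pm}$ be this stationary process on $T_x$ with $x^*$ frozen at $\pm1$. Let $X^x$ be the process on $T_x$ started from $\eta$ at time $0$, with $x^*$ frozen at $-1$. All three depend only on the data in $T_x$. By \eqref{theta}, if $h>-h_c$,
\begin{equation}\label{sand}
\PP\bigl(Y^{x,-}_t(z)\ne Y^{x,+}_t(z)\bigr)=\theta^{d(x,z)+1},\qquad z\in T_x .
\end{equation}

For two coupled processes, the inequality $\s(z)<\s'(z)$ can only appear at a ring at $z$ at which it already holds at a neighbor. Therefore
\begin{equation}\label{create}
\PP\bigl(\exists v\in[s,t]:\s_v(z)<\s'_v(z)\bigr)\le \PP\bigl(\s_s(z)<\s'_s(z)\bigr)+\sum_{z'\sim z}\int_s^t\PP\bigl(\s_v(z')<\s'_v(z')\bigr)\,dv .
\end{equation}

\subsection{The logarithmic Sobolev inequality}
Let $\nabla_xg(\s)$ be the value of $g$ with $\s_x=+1$ minus its value with $\s_x=-1$. The Dirichlet form is $\cD_\mu(g)=\sum_x\mu[q_x(1-q_x)(\nabla_xg)^2]$.

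By \cite{MSW} (see also \cite[Section 2.2]{CM}), the Ising measures on the first $\ell$ levels of $\T^b$ with plus boundary conditions satisfy a logarithmic Sobolev inequality with a constant independent of $\ell$. It passes to the limit $\mu^+$. Such an inequality is preserved by products and by restriction to functions of fewer spins. Up to a constant, it is also preserved by a change of density that is bounded above and below. So there is $c_s>0$ such that the plus phase of every system satisfies
\[
c_s\Ent_\mu(g^2)\le\cD_\mu(g),
\]
and so do the plus boundary measures on balls of $\T$.

We need three standard consequences. Relative entropy with respect to $\mu$ decays like $e^{-ct}$ under $P_t$. By Gross' theorem \cite{Gr}, there is $t_0$ with $\|P_{t_0}g\|_{L^4(\mu)}\le\|g\|_{L^2(\mu)}$. Finally, if $V_v$ is a bounded potential, piecewise constant in the time $v$, then
\begin{equation}\label{FK}
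\Bigl\|\EE_{\,\cdot}\exp\int_0^tV_v(\s_v)\,dv\Bigr\|_{L^2(\mu)}\le\exp\Bigl(c_s\int_0^t\log\mu\bigl(e^{V_v/c_s}\bigr)\,dv\Bigr).
\end{equation}
Indeed, the entropy inequality gives $\mu(Vg^2)-\cD_\mu(g)\le c_s\log\mu(e^{V/c_s})$ when $\mu(g^2)=1$.

If $h>-h_c$, then on both trees
\begin{equation}\label{upper}
0\le\rho_{t,x}(+)-\mu^+(\s_x)\le C_xe^{-ct}.
\end{equation}
This is \cite[Lemma 2.1]{CM}. To see it, dominate the process by the one in a ball of radius $\ell$ with plus boundary. The latter is within $Cb^{\ell/2}e^{-ct}$ of its equilibrium in total variation. The equilibrium magnetization at $x$ is within $C_xe^{-c\ell}$ of $\mu^+(\s_x)$, because $b\theta<1$. Now take $\ell$ to be a small multiple of $t$.

\subsection{A commutation formula}
For $z\sim x$ put $k_{xz}=\nabla_xq_z\in[0,1]$. Let $\cL^x$ be the heat bath generator in which each neighbor $z$ of $x$ uses $q_z(\s^x)$ instead of $q_z(\s)$. For a function $F(x,\s)$ of an unfrozen vertex and a configuration, define
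\[
\cH F(x,\s)=\cL^xF(x,\cdot)(\s)-F(x,\s)+\sum_{z\sim x}k_{xz}(\s)F(z,\s),
\]
where the sum is over unfrozen neighbors. The semigroup $Q_t=e^{t\cH}$ has the following representation. Let $\xx_t$ be the random walk on the unfrozen vertices that crosses each edge at rate one. Given the walk, let $\zeta_t$ evolve with generator $\cL^{\xx_t}$. Then
\begin{equation}\label{walk}
Q_tF(x,\s)=\EE_{x,\s}\bigl[W_tF(\xx_t,\zeta_t)\bigr],\qquad
W_t=e^{\int_0^t(\deg\xx_v-1)dv}\prod_{\text{jumps }v\le t}k_{\xx_{v-}\xx_v}(\zeta_v).
\end{equation}
Note that $0\le W_t\le e^{bt}$.

\begin{lemma}\label{comm}
For every local function $g$ we have $\nabla P_tg=Q_t\nabla g$. Moreover, for $0\le s\le t$,
\begin{equation}\label{BE}
\sum_x(\nabla_xP_tg)^2\le e^{Cs}P_s\sum_x(\nabla_xP_{t-s}g)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The oscillations $\|\nabla_xP_tg\|_\infty$ are summable, which justifies the computations below. We check that $\nabla\cL=\cH\nabla$. The update at $x$ contributes $-\nabla_xg$, and updates at distance at least two from $x$ commute with $\nabla_x$.

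For $z\sim x$, let $g_{ss'}$ be the value of $g$ with spins $(s,s')$ at $(x,z)$, and let $q^\pm$ be the value of $q_z$ with $\s_x=\pm1$. For either choice of sign,
\[
\nabla_x\bigl[q_zg_{\cdot+}+(1-q_z)g_{\cdot-}\bigr]=q^\mp(g_{++}-g_{-+})+(1-q^\mp)(g_{+-}-g_{--})+k_{xz}(g_{\pm+}-g_{\pm-}).
\]
Choosing $\pm=\s_x$ gives $\nabla\cL=\cH\nabla$.

For \eqref{BE} we argue as in \cite{BE}. With $g_x=\nabla_xP_{t-s}g$,
\[
\frac d{ds}P_s\sum_xg_x^2=P_s\sum_x\Bigl[\sum_zc_z\bigl(g_x(\s^z)-g_x\bigr)^2+2g_x\bigl(\cL g_x-(\cH g_\cdot)(x,\cdot)\bigr)\Bigr].
\]
The generators $\cL$ and $\cL^x$ differ only at the neighbors of $x$, and $c_z\ge c$. So the right side is at least $-CP_s\sum_xg_x^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Main argument}
Declare each vertex of $\T$ to be an \emph{obstacle} with probability $\kappa$, independently of everything else, and call $\omega$ the set of obstacles. Let $\s^\omega_t$ be the process on $\T$ started from $\eta\sim\PP_p$ with the spins in $\omega$ frozen at $-1$. Put $m_t(p,h,\kappa)=\EE\,\s^\omega_t(r)$, and omit $\kappa$ when it is $0$. By monotonicity $\limsup_tm_t(p,h)\le m^+(h)$. Define
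\[
\cA^+=\Bigl\{(p,h):h>-h_c,\ \limsup_{t\to\infty}m_t(p,h)=m^+(h)\Bigr\},\qquad
\cA^-=\{(p,h):(1-p,-h)\in\cA^+\}.
\]
For $h>h_c$ the dynamics is ergodic, so $(p,h)\in\cA^+$ for every $p$.

The first claim says that almost every field selects one of the two phases.

\begin{claim}\label{c1}
For every $p\in[0,1]$ and Lebesgue almost every $h\in(-h_c,h_c)$, we have $(p,h)\in\cA^+\cup\cA^-$.
\end{claim}

The second says that the selection is permanent and robust.

\begin{claim}\label{c2}
Let $(p,h)\in\cA^+$ and $m<m^+(h)$. There are a time $s$ and a neighborhood of $(p,h,0)$ in which $m_t(p',h',\kappa)>m$ for all $t\ge s$.
\end{claim}

To use the independence of disjoint subtrees, we need to control the process below a vertex frozen at $-1$. Set
\[
\delta(t)=\sup_{z\in\T^b}\PP\bigl(X^r_t(z)<Y^{r,-}_t(z)\bigr).
\]
This function is Lipschitz, and \eqref{create} gives $\delta(t+v)\le e^{dv}\delta(t)$. If $x$ is the ancestor of $z$ at distance $j$, then $X^r\ge X^x$ and $Y^{r,-}\le Y^{x,+}$ on $T_x$. So \eqref{sand} shows that, for every $j$,
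\begin{equation}\label{depth}
\delta(t)\le\theta^j+\max_{|z|\le j}\PP\bigl(X^r_t(z)<Y^{r,-}_t(z)\bigr).
\end{equation}

\begin{claim}\label{c3}
If $(p,h)\in\cA^+$, then $\liminf_{t\to\infty}\delta(t)=0$.
\end{claim}

\begin{claim}\label{c4}
If $h>-h_c$ and $\liminf_{t\to\infty}\delta(t)=0$, there is $\gamma>0$ such that $\nu(\Omega_\gamma^+)=1$ for all $\nu\ge\PP_p$, on both trees.
\end{claim}

\subsection{Conclusion}
We first show that
\begin{equation}\label{crit}
\liminf_{t\to\infty}m_t(p,h')>0\quad\Longrightarrow\quad(p,h)\in\cA^+\ \text{ for all }h>h'.
\end{equation}
The hypothesis forces $h'\ge-h_c$, since for $h'<-h_c$ the unique phase has negative magnetization. We may assume $h\le h_c$. For $h''\in(h',h)$ we have $m^-(h'')<0$, so $(p,h'')\notin\cA^-$. By Claim \ref{c1}, $(p,h'')\in\cA^+$ for almost all such $h''$. Hence $\limsup_tm_t(p,h)\ge m^+(h'')$, and letting $h''\uparrow h$ proves \eqref{crit}.

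By Claim \ref{c2}, $m_t\to m^+(h)>0$ at every point of $\cA^+$, and $\liminf_t m_t>0$ near such a point. Together with \eqref{crit}, this shows that $\cA^+$ is open, increasing in $p$ and $h$, and disjoint from $\cA^-$. Therefore
\[
\cA^+=\{h>h_*(p)\},\qquad\cA^-=\{h<-h_*(1-p)\}
\]
for a nonincreasing upper semicontinuous function $h_*:[0,1]\to[-h_c,h_c]$. Disjointness and Claim \ref{c1} give $h_*(p)=-h_*(1-p)$. Thus $h_*$ is also lower semicontinuous.

Part a) now follows from Claims \ref{c3} and \ref{c4}, and part b) by a global spin flip. Part c) follows from the definition of $\cA^+$.

For part d), put $w=\sqrt{b\log b}$, $h=-(2p-1)b+5w$ and $a(t)=\EE X^r_t(r)$. If $x_1,\dots,x_b$ are the children of $r$, the spins $S_i=X^{x_i}_t(x_i)$ are independent with mean $a(t)$, and $X^r_t(x_i)\ge S_i$. Hence
\[
a'(t)\ge-a(t)+\EE\tanh\beta\Bigl(h-1+\sum_iS_i\Bigr).
\]
Suppose that $a(t)\ge2p-1-w/b$. Then $h-1+ba(t)\ge3w$. By Hoeffding's inequality, $h-1+\sum_iS_i\ge w$ with probability at least $1-b^{-2}$. Since $\beta w\ge\log b$, we get $a'\ge1-4b^{-2}-a$.

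For $b\ge3$ we have $w/b>4b^{-2}$, so the condition $a\ge2p-1-w/b$, which holds at time $0$, is preserved. Hence $\liminf_tm_t\ge\liminf_ta(t)\ge1-4b^{-2}>0$. By \eqref{crit}, $h_*(p)\le h$. The matching lower bound follows from $h_*(p)=-h_*(1-p)$.\qed

\section{Free energy analysis and proof of Claims \ref{c1}--\ref{c3}}\label{free}

In this section the constants are locally uniform in $h$.

\subsection{Free energy}
For a $d$-regular graph $G$ on $n$ vertices, put $M(\s)=\sum_x\s_x$ and
\[
Z_G(k)=\sum_{\s:M(\s)=k}\exp\Bigl(\beta\sum_{xy}\s_x\s_y\Bigr).
\]
Let $S$ denote Shannon entropy. For a uniformly random $G$, the standard count of pairings in the configuration model (see e.g.\ \cite{DM}) gives $\EE Z_G(k)\le e^{n\psi(k/n)+o(n)}$ uniformly in $k$, where
\[
\psi(m)=\max_\pi\Bigl\{\frac d2\bigl[S(\pi)+\beta\pi(ss')\bigr]-bS(\pi_1)\Bigr\}.
\]
The maximum is over symmetric laws $\pi$ of two spins $(s,s')$ whose marginal $\pi_1$ has mean $m$. By Markov's inequality we may fix graphs $G_n$ that converge locally to $\T$ and satisfy $Z_{G_n}(k)\le e^{n\psi(k/n)+o(n)}$ uniformly in $k$.

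The function $\psi$ is continuous and $\psi(1)=\beta d/2$. For $m=m(u)$ the maximizer is proportional to $e^{\beta ss'+u(s+s')}$, whence $\psi'(m(u))=-du+b(u+f(u))=-\beta H(u)$. Thus
\begin{equation}\label{phi}
\varphi_h(m):=-\psi(m)-\beta hm\qquad\text{satisfies}\qquad\varphi_h'(m(u))=\beta(H(u)-h).
\end{equation}

The free energy per site of a law $\nu$ on the configurations of $G_n$ is
\[
-\frac1n\Bigl[\beta\,\nu\Bigl(\sum_{xy}\s_x\s_y+hM\Bigr)+S(\nu)\Bigr].
\]
Run the process with parameters $(p,h,\kappa)$ on $G_n$. Take the free energy of the law at time $t$ given $\omega$, average over $\omega$, and call $\Phi_t$ the $\limsup$ as $n\to\infty$. It has three properties.
\begin{enumerate}[(F1)]
\item $\Phi_t$ is nonincreasing in $t$. Indeed, given $\omega$, the free energy is the relative entropy per site with respect to the reversible measure, plus a constant.
\item $\Phi_t\ge\varphi_h(m_t)$. To see this, condition on $M$, whose entropy is $O(\log n)$, and use the bound on $Z_{G_n}$. By finite speed of propagation, $M/n\to m_t$ in probability.
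\item Suppose that two coupled processes, at given times, disagree at a vertex of $\T$ with probability $\epsilon$. Then their free energies, computed with the same $h$, differ by at most $C\epsilon+S(\epsilon,1-\epsilon)$. This follows from subadditivity of entropy, applied to the set of disagreements.
\end{enumerate}

Let $\nu_t$ be the law of $(\omega,\s^\omega_t)$ on $\T$. Summing over configurations in the ball of radius $R\ge1$ around $r$ with $r\notin\omega$, put
\[
\cI_R(t)=\sum_{\omega,\s}\Bigl(\sqrt{c_r(\s)\nu_t(\omega,\s)}-\sqrt{c_r(\s^r)\nu_t(\omega,\s^r)}\Bigr)^2,\qquad\cI(t)=\sup_R\cI_R(t).
\]
The next lemma is the argument of \cite{Ho,Sh}.

\begin{lemma}\label{gibbs}
We have $\int_0^\infty\cI(t)\,dt\le C$, uniformly in $p$ and $\kappa$. Suppose that $\cI_R\to0$ for every $R$ along a sequence of times and of values of $\kappa$. Then under any limit point of the corresponding laws, the conditional law of $\s$ given $\omega$ is a Gibbs measure with minus spins on $\omega$.
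\end{lemma}

\begin{proof}
On $G_n$, let $a$ and $a'$ be the probability fluxes along a flip and along its reversal. The free energy decreases at rate
\[
\frac1{2n}\sum_{x,\s}(a-a')(\log a-\log a')\ge\frac2n\sum_{x,\s}\bigl(\sqrt a-\sqrt{a'}\bigr)^2,
\]
and its total decrease is bounded. The function $(\sqrt a-\sqrt{a'})^2$ is subadditive, so passing to the marginal on a ball around $x$ lowers the sum. For the same reason $\cI_R$ increases with $R$. Local convergence and Fatou's lemma give the first statement.

A limit point satisfies detailed balance at $r$ on the event $r\notin\omega$. By invariance it does so at every vertex that is not an obstacle. This is the DLR condition.
\end{proof}

\subsection{Proof of Claim \ref{c2}}
Let $\Phi^+(h)$ be the limit of $\Phi_t$ as $t\to\infty$ when $p=1$ and $\kappa=0$. We first show that
\begin{equation}\label{bethe}
\Phi^+(h)\le\varphi_h(m^+(h)),\qquad h>-h_c .
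\end{equation}
Let $h'>h$. Start from all pluses, use the field $h'$ up to time $s$, and use the field $h$ afterwards. This process lies between the two processes with field $h$ started from all pluses at times $0$ and $s$. By (F3) its free energy tends to $\Phi^+(h)$. Applying (F1) from time $s$ on, and then letting $s\to\infty$, we obtain
\[
\Phi^+(h)\le\Phi^+(h')+\beta(h'-h)m^+(h').
\]
Subdividing $[h,h']$ gives $\Phi^+(h)\le\Phi^+(h')+\beta\int_h^{h'}m^+$. By \eqref{phi}, the function $\varphi_h(m^+(h))$ satisfies this relation with equality. Finally $\Phi^+(h')\le-\beta(h'+d/2)$, which is the value at time $0$, while $\varphi_{h'}(m^+(h'))+\beta(h'+d/2)\to0$ as $h'\to\infty$. This proves \eqref{bethe}.

Now let $(p,h)\in\cA^+$. We may assume $m(u_c)<m<m^+(h)$, so that $\varphi_h(m)>\varphi_h(m^+(h))$ by \eqref{phi}. The process from $\PP_p$ and the process from all pluses disagree at a vertex with probability $\frac12(m_s(1,h)-m_s(p,h))$. This tends to zero along a sequence of times. By (F3) and \eqref{bethe} there is therefore a time $s$ with
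\[
m_s>m,\qquad\Phi_s<\varphi_h(m).
\]
Since $s$ is fixed, (F3) and finite speed of propagation show that both inequalities persist for all $(p',h',\kappa)$ near $(p,h,0)$. For such parameters and $t\ge s$, (F1) and (F2) give $\varphi_{h'}(m_t)\le\Phi_s<\varphi_{h'}(m)$. Thus $m_t\ne m$ for $t\ge s$. As $m_t$ is continuous in $t$, it stays above $m$.\qed

\subsection{Proof of Claim \ref{c3}}
Fix $m<m^+(h)$. By Claim \ref{c2} there is $\kappa_0\in(0,1)$ such that $m_t(p,h,\kappa)>m$ for all $\kappa\le\kappa_0$ and all sufficiently large $t$, uniformly in $\kappa$.

Write $o=r^*$, and let $N(t,\kappa)$ be the expected number of vertices at which $\s_t^{\omega\setminus\{o\}}$ and $\s_t^{\omega\cup\{o\}}$ differ. Russo's formula and the symmetry of $\T$ give $-\partial_\kappa m_t=2N(t,\kappa)$. So for every $t$ we have $N(t,\kappa)\le4/\kappa_0$ on at least half of the interval $[\kappa_0/2,\kappa_0]$. By Lemma \ref{gibbs} we can choose $t_j\to\infty$, and $\kappa_j$ in this interval, with $N(t_j,\kappa_j)\le4/\kappa_0$ and $\cI(t_j)\to0$.

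Along a subsequence, the triple $(\omega\setminus\{o\},\s_{t_j}^{\omega\setminus\{o\}},\s_{t_j}^{\omega\cup\{o\}})$ converges in law to some $(\omega',\s',\s'')$. Given $\omega'$, the law of $\s'$ is Gibbs with minus spins on $\omega'$, and the law of $\s''$ is Gibbs with minus spins on $\omega'\cup\{o\}$. We have $\EE\s'_z\ge m$ for every $z$. By Fatou's lemma, $\s'$ and $\s''$ differ at only finitely many vertices.

Let $\mu'_k$ be the Gibbs measure in the ball of radius $k$ around $o$, with boundary condition $\s'$ and minus spins on $\omega'$. Let $\mu_k^+$ be the one with plus boundary condition and no obstacles. With probability tending to one, $\s'=\s''$ on the boundary of the ball. Hence, for $z\in\T^b$,
\[
\EE\s''_z=\lim_{k\to\infty}\EE\,\mu'_k(\s_z\mid\s_o=-1).
\]
Since $\mu_k'\le\mu_k^+$, the total variation distance between their marginals on $\{o,z\}$ is at most half the sum of the differences of the two magnetizations. Its expectation is therefore at most $m^+-m+o(1)$. Both measures give probability at least $c$ to $\{\s_o=-1\}$. We conclude that
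\[
\EE\s''_z\ge\mu^+(\s_z\mid\s_o=-1)-C(m^+-m).
\]

On $\T^b$ we have $X^r\ge\s^{\omega\cup\{o\}}$. Both $X^r$ and $Y^{r,-}$ are dominated by the process started from all pluses at time $0$ with $o$ frozen at $-1$, whose magnetization at $z$ tends to $\mu^+(\s_z\mid\s_o=-1)$. So
\[
\limsup_j\PP\bigl(X^r_{t_j}(z)<Y^{r,-}_{t_j}(z)\bigr)\le C(m^+-m)\qquad\text{for every }z.
\]
By \eqref{depth}, $\liminf_t\delta(t)\le C(m^+-m)$. Now let $m\uparrow m^+$.\qed

\subsection{Cavity fields}
For a directed edge $(x,y)$ of $\T$, define recursively
\[
V_0^{(x,y)}=\beta\s_x,\qquad V_k^{(x,y)}=f\Bigl(\beta h+\sum_{z\sim x,\,z\ne y}V_{k-1}^{(z,x)}\Bigr).
\]
Thus $V_k^{(x,y)}\in[-\beta,\beta]$ is an increasing function of $h$ and of the spins at distance $k$ from $x$ on the side away from $y$. We write $V_k=V_k^{(r,r^*)}$.

\begin{lemma}\label{const}
Let $\mu$ be an automorphism invariant Gibbs measure on $\T$ with $\Var_\mu(V_k)\to0$. Then $\mu=\mu_u$ for a solution $u$ of $H(u)=h$.
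\end{lemma}

\begin{proof}
The conditional expectation of $\s_r$, given the spins outside $\{z\in\T^b:|z|<k\}$, is $\tanh(f^{-1}(V_k)+\beta\s_{r^*})$. By reverse martingale convergence, $V_k$ has an almost sure limit. It is a constant $v$, the same for every directed edge. The recursion gives $v=f(u)$ with $u=\beta h+bv$, so $H(u)=h$. By the DLR equations, the marginal of $\mu$ on a finite subtree is the Ising measure with an extra field $v$ for each outgoing edge. This characterizes $\mu_u$.
\end{proof}

\begin{lemma}\label{det}
Let $\s\le\s'$ differ on a finite set $D$, and put $\Delta_k^e=V_k^e(\s')-V_k^e(\s)$. Then, summing over all directed edges $e$,
\[
\sum_e(\Delta_k^e)^2\le Ce^{-ck}\Bigl(\sum_e\Delta_k^e+|D|\Bigr),\qquad k\ge1.
\]
\end{lemma}

\begin{proof}
Orient $\T$ towards a fixed end, so that every vertex has one parent. Let $N(z)$ be the number of points of $D$ that descend from $z$ and lie within distance $k$ of it. Then $\sum_zN(z)\le(k+1)|D|$.

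We have $0\le\Delta_j^{e}\le2\beta$ and $\Delta_j^{(x,y)}\le\theta_0\sum_{z\sim x,\,z\ne y}\Delta_{j-1}^{(z,x)}$. Let $e=(x,y)$, let $x=x_0,x_1,\dots$ be the ray from $x$ to the end, and let $1\le L\le k$. Iterate the last inequality down to $j=0$, except along the ray, where we stop at $x_L$. This gives
\[
\Delta^e_k\le2\beta\theta_0^L+2\beta\theta_0^k\sum_{i<L}N(x_i).
\]
Multiply by $\Delta_k^e$, using $\Delta_k^e\le2\beta$ in the second term, and sum over $e$. Each vertex occurs as some $x_i$ with $i<L$ for at most $Cb^L$ edges $e$. Hence
\[
\sum_e(\Delta_k^e)^2\le2\beta\theta_0^L\sum_e\Delta_k^e+Ck\,\theta_0^kb^L|D|.
\]
Take $L=\lceil ak\rceil$ with $a>0$ small.
\end{proof}

\subsection{Proof of Claim \ref{c1}}
Here $\kappa=0$, $p$ is fixed and $I=(-h_c,h_c)$. Let $g$ be local and increasing, and let $t\ge1$. The martingale $P_{t-s}g(\s_s)$ gives
\[
\Var(g(\s_t))=\Var_{\PP_p}(P_tg)+\int_0^t\sum_x\EE\bigl[c_x(\nabla_xP_{t-s}g)^2(\s_s)\bigr]ds .
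\]
The first term is at most $\sum_x\EE(\nabla_xP_tg)^2(\eta)$. By \eqref{BE}, integrated over $s\in[0,1]$, it is bounded by a constant times the second term.

Let $\Delta^{x,s}g$ be the difference between the values of $g(\s_t)$ obtained by resetting the spin at $x$ to $+1$ and to $-1$ at time $s$. Its conditional expectation given the past up to time $s$ is $\nabla_xP_{t-s}g(\s_s)$. So Jensen's inequality and Duhamel's formula give
\begin{equation}\label{russo}
\Var(g(\s_t))\le C\int_0^t\sum_x\EE(\Delta^{x,s}g)^2\,ds,\qquad
\partial_h\EE g(\s_t)\ge c\int_0^t\sum_x\EE\,\Delta^{x,s}g\,ds .
\end{equation}
For the second inequality we used $\partial_h\cL=\sum_x(\partial_hq_x)\nabla_x$ and $\partial_hq_x\ge c$.

By the symmetry of $\T$,
\[
\sum_x\EE(\Delta^{x,s}V_k)^2=\frac1d\sum_e\EE(\Delta^{r,s}V_k^e)^2 .
\]
The same identity holds without the squares, and $\sum_x\EE\Delta^{x,s}\s_r=\sum_z\EE\Delta^{r,s}\s_z$. The two configurations at time $t$ obtained by resetting the spin at $r$ are ordered and differ on a finite set. Lemma \ref{det} and \eqref{russo} therefore give
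\[
\Var(V_k(\s_t))\le Ce^{-ck}\,\frac d{dh}\bigl[\EE V_k(\s_t)+m_t\bigr].
\]
Here the explicit dependence of $V_k$ on $h$ only increases the derivative. The bracket is bounded, so
\begin{equation}\label{var}
\int_I\Var(V_k(\s_t))\,dh\le Ce^{-ck}\qquad\text{for all }t\ge1,\ k\ge1 .
\end{equation}

By Lemma \ref{gibbs}, choose $t_j\to\infty$ such that $\cI(t_j)\to0$ for almost every $h\in I$. By Helly's theorem we may assume that $m_{t_j}(p,h)$ converges on $I$ to a nondecreasing function $\bar m(h)$. By \eqref{var} and Fatou's lemma, for almost every $h$,
\[
\liminf_j\sum_ke^{ck/2}\Var(V_k(\s_{t_j}))<\infty .
\]
For almost every $h$, then, some limit point of the laws of $\s_{t_j}$ satisfies the assumptions of Lemma \ref{const}. Hence $\bar m(h)$ is one of $m^+(h)$, $m^-(h)$ and $m(u^\sharp)$. The last value is strictly decreasing in $h$, so it agrees with $\bar m(h)$ for at most one $h$. In the other two cases $(p,h)\in\cA^\pm$.\qed

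\section{Disagreements in the plus phase}\label{disagree}

In this section and the next we assume $h>-h_c$, and we fix $\lambda$ with $\theta<\lambda<1/b$.

\subsection{Relaxation of a finite region}
Take a system and $\ell\ge1$. For the system $\T^b\setminus T_y$, assume $|y|=\ell$. Let $A$ be the set of its vertices with $|x|<\ell$. The rest of the system is a union of subtrees $T_x$ with $|x|=\ell$.

\begin{lemma}\label{relax}
Let $\s^\pm$ start at time $s$ from $\pm1$ on $A$ and from $Y^{x,\pm}_s$ on each of these subtrees. Then
\[
\PP(\s^-_{s+\tau}\ne\s^+_{s+\tau})\le Cb^{2\ell}e^{-c\tau}.
\]
\end{lemma}

\begin{proof}
The law of $\s^\pm_s$ is $\mu(\,\cdot\mid\s_A\equiv\pm1)$, which has relative entropy at most $Cb^\ell$. By entropy decay and Pinsker's inequality, each vertex carries a disagreement at time $s+\tau$ with probability at most $Cb^{\ell/2}e^{-c\tau}$.

On $T_x$ both processes stay between $Y^{x,-}$ and $Y^{x,+}$. So by \eqref{sand} this probability is also at most $\theta^j$ for a vertex at distance $j$ from $A$. For any $J$, the expected number of disagreements is then at most $Cb^{3\ell/2+J}e^{-c\tau}+Cb^\ell(b\theta)^J$. Take $J$ to be a small multiple of $\tau$.
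\end{proof}

\subsection{Crossing the tree}
A \emph{rule starting at time $s$} is a measurable prescription that gives the spin of $x^*$ at each time $v\ge s$ as a function of $v$ and of the trajectory of the spin at $x$ during $[s,v)$. Rules describe what the rest of the tree does to $T_x$ once the data outside $T_x$ are fixed. The next lemma says that, whatever rule is used, a disagreement crosses $\ell$ levels with probability much smaller than $b^{-\ell}$.

\begin{lemma}\label{cross}
Let $y\in\T^b$ with $|y|=\ell\ge1$. Let $\s^\pm$ be the processes on $\T^b\setminus T_y$ with $y$ frozen at $\pm1$, both started at time $0$ from $Y_0^{r,-}$. Suppose that both see at $r^*$ the spin obtained by applying a given rule to $\s^-(r)$. Then for all $T>0$,
\[
\PP\bigl(\exists v\le T:\s_v^-(r)\ne\s_v^+(r)\bigr)\le CT\lambda^\ell ,
\]
where $C$ does not depend on the rule.
\end{lemma}

\begin{proof}
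In this proof $\mu$, $P_t$, $\cH$ and $Q_t$ refer to the system $\T^b\setminus T_y$ with $r^*$ and $y$ frozen at $-1$. All constants are uniform in $y$. We shall fix a depth $R\ge1$ below. If $\ell\le R+1$ the bound is immediate, because the first disagreement appears at $y^*$ at rate at most one. So assume $\ell>R+1$.

\medskip\noindent\emph{Step 1: reduction to a single disagreement.}
Consider a coupled pair of configurations that disagree only at $x$, with $y$ frozen at $-1$ in both. Encode the pair by $(x,\zeta)$. Here $\zeta$ is the common configuration off $x$, and $\zeta_x$ is an auxiliary spin that undergoes heat bath updates with a clock of its own.

A ring at $x$ removes the disagreement. A ring at $z\sim x$ creates a second disagreement with probability $k_{xz}$. In that case we insert between the two configurations the one with spins $(\zeta_x,-\zeta_x)$ at $(x,z)$, and continue with the two resulting pairs. One of them disagrees only at $x$, and in it $z$ has been updated as if the spin at $x$ were $-\zeta_x$. The other disagrees only at $z$. Giving it the previous value of $\zeta_z$ as auxiliary spin, it is encoded by $(z,\zeta)$. So the mean number of pairs evolves according to $\cH$, except that the flip rate at $r$ is the one dictated by the rule.

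We treat $(\s^-,\s^+)$ in the same way, except that its disagreement at $y$ is permanent. When a ring at $y^*$ creates a second disagreement, we insert the configuration with spins $(-1,+1)$ at $(y,y^*)$. This \emph{source} pair then evolves like the process with $y$ frozen at $+1$, and it emits ordinary pairs at $y^*$ at rate at most one.

Each pair applies the rule to the trajectory at $r$ along its own line of ancestors. Until some pair has its disagreement at depth $R$, all these trajectories coincide. Up to that time the extreme configurations of the chain of pairs are $\s^-$ and $\s^+$, and they agree at $r$. Bounding the probability that some pair reaches depth $R$ by the expected number that do, we get
\begin{equation}\label{many}
\PP\bigl(\exists v\le T:\s_v^-(r)\ne\s_v^+(r)\bigr)\le\int_0^T\EE^{(s)}[W_\cT;\cT<\infty]\,ds .
\end{equation}
Under $\EE^{(s)}$, the process $(\xx_t,\zeta_t,W_t)$ is that of \eqref{walk}, with the rule acting at $r^*$. It starts from $y^*$ and from the configuration of the source at time $s$, and $\cT$ is the hitting time of depth $R$ by the walk. We show that the integrand is at most $C\lambda^\ell$.

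\medskip\noindent\emph{Step 2: a Lyapunov function.}
Under $\mu^+$, decompose $\Cov(\s_x,\s_z)$ by conditioning on the spins at $r^*$ and $y$. All terms are nonnegative by FKG, so \eqref{theta} gives $\Cov_\mu(\s_x,\s_z)\le C\theta^{d(x,z)}$. By reversibility and FKG,
\[
2\int_0^t\mu\bigl[q_x(1-q_x)\nabla_xP_v\s_z\bigr]dv=\Cov_\mu(\s_x,\s_z)-\Cov_\mu(\s_x,P_t\s_z)\le C\theta^{d(x,z)} .
\]
Put $w(x)=\lambda^{|x|}$. Lemma \ref{comm} gives $Q_vw(x,\cdot)=\frac12\sum_zw(z)\nabla_xP_v\s_z$. A path from $x$ makes $i$ steps towards the root and then $j$ steps away from it, so
\begin{equation}\label{fdt}
\int_0^\infty\mu\bigl(Q_vw(x,\cdot)\bigr)\,dv\le Cw(x)\sum_{i,j\ge0}(\theta/\lambda)^i(b\theta\lambda)^j\le Cw(x).
\end{equation}

For parameters $M\ge1$ and $\tau\ge2M$ define
\[
B=\int_0^\tau Q_vw\,dv,\qquad\phi=\int_0^\tau(1-v/\tau)Q_vw\,dv .
\]
With $C_0=d/\lambda$ we have $\cH w\le C_0w$. Also $Q_vw\ge e^{-v}w$. Hence
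\[
w/2\le\phi\le B\le C_\tau w,\qquad\cH\phi=-w+B/\tau,\qquad\cH\phi\le C_0\phi .
\]
By finite speed of propagation there is $R=R(\tau)$ such that $|\phi(x,\s^r)-\phi(x,\s)|\le w(x)/4$ for all $\s$ and all $|x|>R$. For such $x$, the generator $\cH'$ that includes the rule satisfies $\cH'\phi\le\cH\phi+w/4$.

It follows that $\cH'\phi\le-\phi/(4M)$ where $B\le Mw$, that $\cH'\phi\le0$ where $B\le\tau w/2$, and that $\cH'\phi\le(C_0+1)\phi$ in any case. In other words,
\[
\cH'\phi\le\frac{V-1}{4M}\,\phi,\qquad V:=\un_{\{B>Mw\}}+4M(C_0+1)\un_{\{B>\tau w/2\}} .
\]
So $W_t\,\phi(\xx_t,\zeta_t)\exp\bigl(\frac1{4M}\int_0^t(1-V(\xx_v,\zeta_v))dv\bigr)$ is a nonnegative supermartingale up to time $\cT$. This gives
\begin{equation}\label{good}
\EE^{(s)}\Bigl[W_\cT;\ \cT<\infty,\ \int_0^\cT V\le\cT\Bigr]\le2\lambda^{-R}C_\tau\lambda^{\ell-1}.
\end{equation}

\medskip\noindent\emph{Step 3: the environment of the walk.}
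Consider a process whose flip rates are predictable, lie in $[0,1]$, and at each time differ from those of $P_t$ at no more than $d+1$ vertices. This covers the source, and it covers $\zeta$ given the walk. The rates of $P_t$ are bounded below. So Girsanov's formula and the Cauchy--Schwarz inequality give, for a nonnegative functional $G$ of a time interval of length $t$,
\begin{equation}\label{gir}
\EE'[G\mid\text{past}]\le e^{C_1t}\,\EE_\s[G^2]^{1/2}.
\end{equation}
Here $\EE'$ refers to the modified process, $\s$ is its current configuration, and $\EE_\s$ refers to $P_t$.

Let $\nu_s$ be the law of the source at time $s$. We claim that there is a constant $K$ such that
\begin{equation}\label{L4}
\nu_s(F)\le K\|F\|_{L^4(\mu)}\qquad\text{for all }s\ge0,\ F\ge0 .
\end{equation}
For $s\le t_0$ this follows from \eqref{gir}, since $\nu_0$ has bounded density with respect to $\mu$. If it holds at time $s$, then \eqref{gir} and hypercontractivity give
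\[
\nu_{s+t_0}(F)\le e^{C_1t_0}\nu_s(P_{t_0}F^2)^{1/2}\le e^{C_1t_0}K^{1/2}\|F\|_{L^4(\mu)} .
\]
So \eqref{L4} propagates as soon as $K\ge e^{2C_1t_0}$.

Put $\Lambda=b+C_0+C_1+c_s+1$. By \eqref{fdt}, for every $x$ the two events in the definition of $V(x,\cdot)$ have $\mu$-probability at most $C/M$ and $C/\tau$. Choose first $M$ and then $\tau$ so large that $\mu(e^{2\Lambda V(x,\cdot)/c_s})\le3$ for all $x$. This also fixes $R$. Combining \eqref{gir}, \eqref{L4} and \eqref{FK}, for every realization of the walk,
\[
\EE^{(s)}\Bigl[\exp\Bigl(\Lambda\int_0^tV\Bigr)\Bigm|\xx\Bigr]\le Ke^{(C_1+c_s)t}.
\]

\medskip\noindent\emph{Step 4: conclusion.}
The process $e^{-C_0t}w(\xx_t)$ is a supermartingale, so $\cT\le t$ has probability at most $\lambda^{\ell-1-R}e^{C_0t}$. If $n\le\cT<n+1$ and $\int_0^\cT V>\cT$, then $W_\cT\le e^{b(n+1)}$ and $\int_0^{n+1}V>n$. By Step 3,
\[
\EE^{(s)}\Bigl[W_\cT;\ \cT<\infty,\ \int_0^\cT V>\cT\Bigr]\le K\lambda^{\ell-1-R}\sum_{n\ge0}e^{(b+C_0+C_1+c_s)(n+1)-\Lambda n}\le C\lambda^\ell .
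\]
Together with \eqref{good} and \eqref{many}, this proves the lemma.
\end{proof}

\section{Recursive analysis and proof of Claim \ref{c4}}\label{rec}

\subsection{Failure of a subtree}
Fix $0\le s\le t$. For a trajectory $\xi:[s,t]\to\{\pm1\}$, let $X^{x,\xi}$ and $Y^{x,\xi}$ be the continuations of $X^x$ and $Y^{x,-}$ after time $s$ with spin $\xi$ at $x^*$. We say that $x$ \emph{fails under} $\xi$ if
\[
X_v^{x,\xi}(x)<Y_v^{x,\xi}(x)\qquad\text{for some }v\in[s,t].
\]
Only the values of $\xi$ at the finitely many rings of $x$ matter. We use two failure probabilities, neither of which depends on $x$.
\begin{itemize}
\item $\bar\e(s,t)$ is the probability that $x$ fails under some $\xi$. This event depends only on the data in $T_x$.
\item $\e(s,t)$ is the supremum, over rules starting at time $s$, of the probability that $x$ fails under the trajectory $\xi$ obtained by applying the rule to $Y^{x,\xi}(x)$.
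\end{itemize}
Clearly $\e\le\bar\e$. We bound $\bar\e$ crudely in terms of $\delta$, and we show that $\e$ contracts.

\begin{lemma}\label{shield}
For every $j\ge1$,
\[
\bar\e(s,t)\le C(t-s+1)\,b^j\Bigl(\theta^j+\sup_{s\le v\le t}\delta(v)\Bigr).
\]
\end{lemma}

\begin{proof}
For every $\xi$ we have $X^{r,\xi}\ge X^r$ and $Y^{r,\xi}\le Y^{r,+}$. Suppose that $X^r_s\ge Y^{r,-}_s$ at all depths less than $j$, and that $X^r_v\ge Y_v^{r,+}$ at depth $j$ for all $v\in[s,t]$. Then, for every $\xi$, monotonicity gives $X^{r,\xi}\ge Y^{r,\xi}$ at all depths up to $j$. So $r$ does not fail.

The first condition is violated with probability at most $Cb^j\delta(s)$. For the second use \eqref{create}, noting that by \eqref{sand} we have $\PP(X^r_v(z)<Y^{r,+}_v(z))\le\delta(v)+\theta^j$ when $|z|\ge j-1$.
\end{proof}

\begin{lemma}\label{step}
Let $\ell\ge1$ and $0\le s\le s+\tau\le t$.
\begin{enumerate}[i)]
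\item In each of the systems $\T$, $\T^b$, and $\T^b$ with $r^*$ frozen at $-1$, let $\s$ be the process started from $\eta$ and let $Y$ be the stationary plus process. Then
\begin{equation}\label{last}
\PP\bigl(\exists v\in[s+\tau,t],\ \exists|z|\le\ell:\s_v(z)<Y_v(z)\bigr)\le Cb^\ell\e(s,t)+Cb^{2\ell}e^{-c\tau}.
\end{equation}
\item We have
\begin{equation}\label{contr}
\e(s+\tau,t)\le\bigl[C(t-s+1)(b\lambda)^\ell+b^{2\ell}\bar\e(s,t)\bigr]\e(s,t)+Cb^{3\ell}e^{-c\tau}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s'=s+\tau$, and let $A$ be the set of vertices of the system with $|x|<\ell$. Let $Z$ start at time $s$ from $-1$ on $A$ and from $Y_s^{y,-}$ on each $T_y$ with $|y|=\ell$.

For ii), the system is $\T^b$, and we fix a rule starting at time $s'$. The spin $\xi$ at $r^*$ is $-1$ before $s'$, and afterwards it is obtained by applying the rule to $Z(r)$. In this case let $\s$ be the process started from $\eta$ with this same $\xi$, and let $Y=Y^{r,-}$.

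In all cases $Z_s$ and $Y_s$ lie between the two initial configurations of Lemma \ref{relax}. So $Z_{s'}=Y_{s'}$, except with probability $Cb^{2\ell}e^{-c\tau}$.

For $|y|=\ell$, let $\xi^y$ be the trajectory of $Z(y^*)$, so that $Z=Y^{y,\xi^y}$ on $T_y$. Let $F_y$ be the event that $y$ fails under $\xi^y$, and $\bar F_y$ the event that it fails under some trajectory. Once the data outside $T_y$ are fixed, $\xi^y$ is obtained by applying a rule to $Z(y)$. Hence
\begin{equation}\label{cond}
\PP(F_y\mid\text{data outside }T_y)\le\e(s,t).
\end{equation}

If no $F_y$ occurs, then $\s\ge Z$ at all depths up to $\ell$ during $[s,t]$. This follows by induction on the rings at these vertices. Indeed $\s_s\ge X^y_s$ on $T_y$. As long as $\s\ge Z$ on $A$, we thus have $\s\ge X^{y,\xi^y}$ on $T_y$, and therefore $\s(y)\ge Z(y)$. This proves i).

For ii), let $Z^{y,\pm}$ be defined like $Z$ off $T_y$, with the same $\xi$, but with $y$ frozen at $\pm1$ from time $s$. Then $Z^{y,-}\le Z\le Z^{y,+}$. If $\bar F_{y'}$ occurs for no $y'\ne y$, the same induction gives $\s\ge Z^{y,-}$ on $A$.

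Let $E_y$ be the event that $Z^{y,-}$ and $Z^{y,+}$ disagree at $r$ at some time in $[s',t]$. From $s'$ up to the first such time, $Z(r)=Z^{y,-}(r)$, so $\xi$ can be read off from $Z^{y,-}$. Thus $E_y$ depends only on the data outside $T_y$.

On the event $\{Z_{s'}=Y_{s'}\}$ we have $Z=Y^{r,\xi}$ and $\s=X^{r,\xi}$ on $[s',t]$. If $r$ fails on this event, then some $F_y$ occurs, together with either $E_y$ or $\bar F_{y'}$ for some $y'\ne y$. By \eqref{cond}, the probability that $r$ fails is therefore at most
\[
Cb^{2\ell}e^{-c\tau}+\e(s,t)\sum_{|y|=\ell}\bigl[\PP(E_y)+b^\ell\bar\e(s,t)\bigr].
\]

It remains to bound $\PP(E_y)$. Consider the two processes of Lemma \ref{cross}, started at time $s$, for the rule that gives $-1$ until $s'$ and then follows our rule. By Lemma \ref{relax}, at time $s'$ they coincide with $Z^{y,-}$ and $Z^{y,+}$ respectively, except with probability $Cb^{2\ell}e^{-c\tau}$. Hence
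\[
\PP(E_y)\le Cb^{2\ell}e^{-c\tau}+C(t-s)\lambda^\ell,
\]
and \eqref{contr} follows.
\end{proof}

\subsection{Iteration}

\begin{lemma}\label{boost}
There are $K$ and $N_0$ with the following property. If $N\ge N_0$, $t\ge KN$ and $\delta\le e^{-N}$ on $[t-KN,t]$, then $\delta(t)\le e^{-3N}$.
\end{lemma}

\begin{proof}
The constants $a_1,a_2,\Gamma,K_1$ below do not depend on $K$. The estimates hold for $N\ge N_0$, where $N_0$ is chosen after $K$.

Apply Lemma \ref{shield} with $j=\lfloor N/(2\log b)\rfloor$. Since $b\theta<1$, there is $a_1>0$ such that $\bar\e(s,t)\le e^{-a_1N}$ for all $s\in[t-KN,t]$. Take $\ell=\lfloor a_1N/(4\log b)\rfloor$. Since $b\lambda<1$, the bracket in \eqref{contr} is then at most $e^{-a_2N}$ for some $a_2>0$.

Put $J=\lceil4N/\log(1/\theta)\rceil$, and choose $\Gamma$ with $b^J\le e^{(\Gamma-4)N}$. Choose $K_1$ so large that, with $\tau=K_1N$, the last term of \eqref{contr} and the last term of \eqref{last} at depth $J$ are both at most $e^{-\Gamma N}$. Let $n=\lceil\Gamma/a_2\rceil$ and $K=(n+1)K_1$.

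Starting from $\e(t-KN,t)\le1$ and applying \eqref{contr} $n$ times, we get $\e(t-\tau,t)\le3e^{-\Gamma N}$. Now \eqref{depth} and \eqref{last}, both at depth $J$, give
\[
\delta(t)\le\theta^J+Cb^Je^{-\Gamma N}+e^{-\Gamma N}\le Ce^{-4N}\le e^{-3N}.\qedhere
\]
\end{proof}

\subsection{Proof of Claim \ref{c4}}
Choose $s_0$ with $\delta(s_0)<e^{-2N_0-dKN_0}$. We claim that
\begin{equation}\label{exp}
\delta(s_0+v)<e^{-N_0-v/K}\qquad\text{for all }v\ge0 .
\end{equation}
For $v\le KN_0$ this follows from $\delta(s_0+v)\le e^{dv}\delta(s_0)$. Suppose that equality first occurs at some $v>KN_0$, and define $N$ by $2N=N_0+v/K$. Then $N\ge N_0$ and $KN\le v$, and $\delta\le e^{-N}$ on $[s_0+v-KN,s_0+v]$. Lemma \ref{boost} gives $\delta(s_0+v)\le e^{-3N}$, which contradicts $\delta(s_0+v)=e^{-2N}$. So \eqref{exp} holds.

By \eqref{exp} and Lemma \ref{shield}, with $j$ a small multiple of $n$, the quantity $\e(n/2,n+1)$ is exponentially small in $n$. Apply \eqref{last} on $\T$ or on $\T^b$, with $s=\tau=n/2$, $t=n+1$ and fixed $\ell\ge|z|$. We find $a>0$ such that, for every vertex $z$, some $C_z<\infty$ and all $n$,
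\[
\PP\bigl(\exists v\in[n,n+1]:\s_v(z)<Y_v(z)\bigr)\le C_ze^{-an}.
\]
By Markov's inequality and the Borel--Cantelli lemma, for $\PP_p$-almost every $\eta$ the conditional probability of this event given $\eta$ is at most $e^{-an/2}$ for all large $n$. Since $Y$ is independent of $\eta$ and has law $\mu^+$,
\[
\rho_{v,z}(\eta)\ge\mu^+(\s_z)-2e^{-a\lfloor v\rfloor/2}\qquad\text{for all large }v .
\]
The set of $\eta$ for which this holds for every $z$ is increasing, so it has full measure under any $\nu\ge\PP_p$. The matching upper bound is \eqref{upper}.\qed

\section{Open problems}\label{open}

What remains is the behavior on the curve. When $|h|<h_c$, Theorem \ref{main} c) shows that on $\T$ neither pure phase is a limit point there. Below $\beta_1$ the limit can be identified. For $p=\frac12$ and $h=0$ it is the free measure $\mu_0$, as was conjectured in \cite[Section 7]{CM} for the rooted tree.

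\begin{proposition}
Let $\beta_0<\beta<\beta_1$, $|h|<h_c$ and $h=h_*(p)$. On $\T$, the law $\PP_pP_t$ converges weakly to $\mu_{u^\sharp}$.
\end{proposition}

\begin{proof}
Each $\cI_R(t)$ is integrable and uniformly continuous in $t$, so it tends to zero. By Lemma \ref{gibbs}, every limit point is an invariant Gibbs measure.

The configuration $\s_t$ is a factor of i.i.d.\ labels on $\T$. By \cite{BSV}, two spins at distance $n$ therefore have correlation at most $(n+1)b^{-n/2}$. So the sum $\Sigma_k$ of the spins at depth $k$ in $\T^b$ has variance at most $(k+1)^2b^k$.

The functions $\beta\theta_0^k\Sigma_k\pm V_k$ are both increasing, and $\PP_pP_t$ has positive correlations by Harris' theorem \cite[Theorem II.2.14]{Li}. Their covariance is thus nonnegative, which means that
\[
\Var(V_k(\s_t))\le\beta^2\theta_0^{2k}\Var(\Sigma_k(\s_t))\le\beta^2(k+1)^2(b\theta_0^2)^k .
\]
Since $b\theta_0^2<1$, Lemma \ref{const} shows that every limit point is $\mu^+$, $\mu^-$ or $\mu_{u^\sharp}$. The first two are excluded by Theorem \ref{main} c).
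\end{proof}

We leave two questions unanswered. The first is whether $h_*$ is strictly decreasing wherever $|h_*|<h_c$. This would give a single critical density for every $|h|<h_c$, and in particular the value $\frac12$ at $h=0$. Our proof of Claim \ref{c1} does not decide this. A change of $h$ acts at all times, while a change of $p$ acts only at time zero, and we have no lower bound on the second effect in terms of the first.

The second question is the limit on the curve when $\beta>\beta_1$. At $p=\frac12$ and $h=0$ it cannot be the free measure, whose correlations $\theta_0^n$ violate the bound of \cite{BSV}.

\begin{thebibliography}{99}

\bibitem{BSV} \'A. Backhausz, B. Szegedy and B. Vir\'ag, \emph{Ramanujan graphings and correlation decay in local algorithms}, Random Structures Algorithms 47 (2015), 424--435.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985.

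\bibitem{Bray} A. J. Bray, \emph{Theory of phase-ordering kinetics}, Adv. Phys. 43 (1994), 357--459.

\bibitem{BD} R. Bubley and M. Dyer, \emph{Path coupling: a technique for proving rapid mixing in Markov chains}, Proc. 38th FOCS (1997), 223--231.

\bibitem{CM} P. Caputo and F. Martinelli, \emph{Phase ordering after a deep quench: the stochastic Ising and hard core gas models on a tree}, Probab. Theory Related Fields 136 (2006), 37--80; arXiv:math/0412450.

\bibitem{DM} A. Dembo and A. Montanari, \emph{Gibbs measures and phase transitions on sparse random graphs}, Braz. J. Probab. Stat. 24 (2010), 137--211.

\bibitem{Ge} H.-O. Georgii, \emph{Gibbs measures and phase transitions}, de Gruyter, 1988.

\bibitem{GS} R. Gheissari and A. Sinclair, \emph{Low-temperature Ising dynamics with random initializations}, arXiv:2106.11296.

\bibitem{GSl} R. Gheissari and A. Sly, \emph{Rapid phase ordering of Ising dynamics on $\mathbb Z^2$}, arXiv:2605.08052.

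\bibitem{GSS} R. Gheissari, A. Sly and Y. Sohn, \emph{Rapid phase ordering for Ising and Potts dynamics on random regular graphs}, arXiv:2505.15783.

\bibitem{Gr} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex case}, J. Stat. Phys. 74 (1994), 349--409.

\bibitem{Ho} R. Holley, \emph{Free energy in a Markovian model of a lattice spin system}, Comm. Math. Phys. 23 (1971), 87--99.

\bibitem{LS} Z. Li and A. Sly, \emph{Improved rapid phase ordering for Ising dynamics on random regular graphs}, arXiv:2610.27673.

\bibitem{Li} T. M. Liggett, \emph{Interacting particle systems}, Springer, 1985.

\bibitem{Mar} F. Martinelli, \emph{Lectures on Glauber dynamics for discrete spin models}, Lecture Notes in Math. 1717, Springer, 1999.

\bibitem{MSW} F. Martinelli, A. Sinclair and D. Weitz, \emph{Glauber dynamics on trees: boundary conditions and mixing time}, Comm. Math. Phys. 250 (2004), 301--334.

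\bibitem{PS} V. Paliy and Y. Sohn, \emph{Rapid mixing within a phase for Ising models}, arXiv:2610.23777.

\bibitem{Ru} L. Russo, \emph{An approximate zero-one law}, Z. Wahrsch. Verw. Gebiete 61 (1982), 129--139.

\bibitem{Sh} C. Shriver, \emph{Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions on trees}, arXiv:2011.00653.

\bibitem{Ta} M. Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. 22 (1994), 1576--1587.

\end{thebibliography}

\end{document}
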